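# Clustering in doubling metrics without portals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen-Addad, Feldmann and Saulpic gave near-linear time approximation schemes for $k$-Median, $k$-Means and Facility Location in metrics of doubling dimension $d$. We give a short proof of these results. We write each client's cost as a weighted count of the balls around it that contain no open facility, and clip each ball to one cluster of a random hierarchy. The resulting hitting problem is solved by a bottom-up dynamic program that records which of a constant number of cells are occupied. The proof uses no portals and moves no clients. Its only external ingredient is a sparse spanner, used in preprocessing. For $k$-Median and $k$-Means no constant-factor approximation is needed, and the running time is $2^{(2^d/\varepsilon)^{O(d)}}n\log^4 n$.

## 1. Introduction

Let $V=C\cup F$ be an $n$-point metric space of clients $C$ and facilities $F$. Write $B(x,r)$ for the closed ball of radius $r$ around $x$. We are given a bound $d\ge1$ on the doubling dimension, so every ball is covered by $2^d$ balls of half its radius. Distance queries and arithmetic take constant time.

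The input also contains $k\ge1$, an exponent $p\in\{1,2\}$ and opening costs $w_f\ge0$. A *solution* is a set $S\subseteq F$ with $|S|\le k$, together with an assignment $c\mapsto S(c)\in S$ of the clients. We write $S_c=\operatorname{dist}(c,S(c))$ and

$$\operatorname{cost}(S)=\sum_{f\in S}w_f+\sum_{c\in C}S_c^p .$$

The minimum cost is $\mathrm{OPT}$. Taking $w=0$ gives $k$-Median ($p=1$) and $k$-Means ($p=2$). Taking $k=n$ and $p=1$ gives Facility Location.

### Previous results

Portal-based dynamic programs give approximation schemes for Euclidean $k$-Median [2, 13], and a quasi-polynomial scheme in doubling metrics [15]. Local search takes time $n^{(d/\varepsilon)^{O(d)}}$ [9]. Cohen-Addad, Feldmann and Saulpic [5] obtained the first near-linear time schemes in doubling metrics. With $g=2^{(1/\varepsilon)^{O(d^2)}}$, their bounds are as follows.

| Problem | Time | Success probability |
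|---|---|---|
| $k$-Median | $g\,n\log^4n+2^{O(d)}n\log^9n$ | $1-2\varepsilon$ |
| $k$-Means | $g\,n\log^5n+2^{O(d)}n\log^9n$ | $1-O(\varepsilon)$ |
| Facility Location | $g\,n+2^{O(d)}n\log n$ | $1-\varepsilon$ |

Two papers from 2026 build on their proof. Cohen-Addad, Karthik, Saulpic and Schwiegelshohn [6] analyse the same algorithm more tightly. They reduce $g$ to $2^{\tilde O(1/\varepsilon^{d-1})}$ in $\mathbb R^d$ and state $2^{\tilde O(1/\varepsilon^d)}$ for doubling metrics, where $\tilde O$ also hides factors exponential in $d$. Driemel, Höckendorff, Psarros, Sohler and Yue [8] obtain time $2^{(d/\varepsilon)^{O(d)}}n\operatorname{polylog}n$ for $k$-Median and Facility Location, even when only $C$ or only $F$ is doubling. Both papers keep the portal framework.

### What is new

**Theorem 1.** For $0<\varepsilon<1/3$, a randomized algorithm finds a solution of cost at most $(1+\varepsilon)\mathrm{OPT}$ with probability at least $1-\varepsilon$, in time $2^{(2^d/\varepsilon)^{O(d)}}n\log^4n$.

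**Theorem 2.** For Facility Location, the time can be reduced to $2^{(2^d/\varepsilon)^{O(d)}}n+2^{O(d)}n\log n$.

Since $(2^d/\varepsilon)^{O(d)}\le(1/\varepsilon)^{O(d^2)}$, these imply all three rows of the table. Theorem 1 also removes the $\log^9n$ terms and saves a logarithm for $k$-Means. We do not match the sharper exponent of [6], and we do not treat the secondary results of [5] on penalties, outliers and $k$-Center.

The main contribution is the proof, which is simpler than the earlier ones in four ways.

1. **No portals.** The earlier dynamic programs guess rounded distances from every portal to the facilities inside and outside a cluster, and check these guesses for consistency. Ours stores one bit per cell and guesses nothing about the outside.
2. **No badly cut clients.** All clients are treated alike. No client is moved, so there is no distortion lemma. From the hierarchy we need only the probability of separating two points.
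3. **One exchange step.** A short counting argument (Lemma 5) replaces the three-step modification of the optimum and the case analysis that follows it.
4. **No starting approximation.** The algorithm of Theorem 1 starts from an arbitrary single facility, and one argument covers all three objectives.

**Ideas taken from earlier work.** From [4, 5] we take the use of a reference solution whose badly cut centers are kept open. Iterating to improve that solution appears in [5], for $k$-Means. The fallback facility in Lemma 6 is also used in [6], and [8] also evaluates a client at a cluster around a proxy point. Writing distances as sums over empty balls is the classical covering formulation of facility location [7]. Random ball carving is standard [3, 15]. The count in Lemma 5 is familiar from analyses of local search [11], and the pruning in Lemma 7 is the usual one for knapsack.

## 2. A random hierarchy

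Let $\delta\in(0,1)$ be an accuracy parameter, to be set to $\Theta(\varepsilon^2)$, and let $M=2^{4d+3}$. After a routine preprocessing step (Lemma 8), we may assume the following.

- **(N1)** For every $D>0$, a set of diameter at most $D$ whose points are pairwise more than $D/8$ apart has at most $M$ points.
- **(N2)** $\mathrm{OPT}\ge n/\delta$, and all distances and opening costs are at most $\Delta=(n/\delta)^{O(1)}$.

Set

$$K=8M/\delta^2,\qquad h=\lceil\log_2(2K/\delta)\rceil,\qquad H=\lceil\log_2(16K\Delta)\rceil,\qquad q=M^h=(2^d/\delta)^{O(d)}.$$

We build a tree of *clusters* with levels $H,H-1,\dots,-h$. The root is $V$, and a level-$i$ cluster has diameter at most $2^i$. To split a level-$i$ cluster, repeat the following until none of its points remains:

> Pick a remaining point $y$ and a uniformly random radius in $[2^i/8,\,2^i/4]$. Remove the remaining points within that radius of $y$ and make them a child.

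The children have diameter at most $2^{i-1}$. The chosen points are pairwise more than $2^i/8$ apart, so there are at most $M$ children by (N1). Each level is therefore built in time $O(Mn)$.

The *cells* of a cluster at level $i\ge0$ are its descendants at level $i-h$. There are at most $q$ of them. Fix a representative point in every cell.

Call a pair $x,y$ *torn* if $x$ and $y$ lie in different clusters at some level $i$ with $2^i\ge\delta K\operatorname{dist}(x,y)$. The pair $x,x$ is never torn.

**Lemma 3.** Every pair is torn with probability at most $\delta$.

*Proof.* Suppose $x$ and $y$ share a level-$(i+1)$ cluster. Given the earlier choices, each ball used to split it contains exactly one of $x,y$ with probability at most $4\operatorname{dist}(x,y)/2^i$. So they are first separated at level $i$ with probability at most $4M\operatorname{dist}(x,y)/2^i$. Summing over the levels with $2^i\ge\delta K\operatorname{dist}(x,y)$ gives at most $8M/(\delta K)=\delta$. ∎

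## 3. From distances to a hitting problem

Fix any solution $L$, chosen before the hierarchy is drawn. Its assignment need not send clients to their nearest facilities. Sections 3–5 show how to improve $L$.

Use the radii $r_0=1$ and $r_{j+1}=(1+\delta)r_j$, up to the first radius $r_J\ge4\Delta$. Put $r_{J+1}=\infty$.

For a client $c$ and $0\le j\le J$, let $X$ be the cluster at level $\lceil\log_2(Kr_j)\rceil$ that contains **the facility $L(c)$**. This level is between $1$ and $H$. Let $Q_{c,j}$ be the union of those cells of $X$ whose representatives are within $(1+\delta)r_j$ of $c$. The cells of $X$ have diameter at most $2Kr_j/2^h\le\delta r_j$, so

$$X\cap B(c,r_j)\ \subseteq\ Q_{c,j}\ \subseteq\ B(c,(1+2\delta)r_j).\tag{1}$$

We call $Q_{c,j}$ a *demand at $X$* and give it weight $r_{j+1}^p-r_j^p$. A set $S\subseteq F$ pays for its facilities and for the demands it misses:

$$\Phi_c(S)=r_0^p+\sum_{j:\ S\cap Q_{c,j}=\emptyset}\big(r_{j+1}^p-r_j^p\big),\qquad \Phi(S)=\sum_{f\in S}\lceil w_f\rceil+\sum_{c\in C}\Phi_c(S).$$

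**Lemma 4.**

(a) Suppose $|S|\le k$ and $\Phi(S)<\infty$. Assign each client to a point of $S$ in the first of its demands that $S$ meets. Then $\operatorname{cost}(S)\le(1+2\delta)^p\,\Phi(S)$.

(b) Suppose $f\in S$, the pair $L(c),f$ is not torn, and $t:=\operatorname{dist}(c,f)+\delta L_c$ is at most $r_J$. Then $\Phi_c(S)\le r_0^p+(1+\delta)^pt^p$.

*Proof.* (a) The last demand of $c$ has infinite weight, so $S$ meets it. If $Q_{c,j}$ is the first demand met, then $\Phi_c(S)\ge r_j^p$ by telescoping, and $S_c\le(1+2\delta)r_j$ by (1).

(b) Whenever $r_j\ge t$, we have

$$Kr_j\ge\delta K\big(\operatorname{dist}(c,f)+L_c\big)\ge\delta K\operatorname{dist}(L(c),f).$$

Since the pair is not torn, $f$ lies in the cluster $X$ that defines $Q_{c,j}$. Hence $f\in Q_{c,j}$ by (1). It follows that $\Phi_c(S)\le r_j^p$ for the first $j$ with $r_j\ge t$. For this $j$, either $j=0$ or $r_j<(1+\delta)t$. ∎

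## 4. The hitting problem has a cheap solution

**Lemma 5 (exchange).** Let $L$ and $G$ be sets of size at most $k$, and let $\eta:L\to G$ be any map. Let $T\subseteq L$ be a random set with $\Pr[\ell\in T]\le\delta$ for every $\ell\in L$. Then there is a random set $S$ of size at most $k$ such that

$$T\cup\eta(L\setminus T)\subseteq S\subseteq T\cup G,\qquad\text{and}\qquad\Pr[f\notin S]\le2\delta\ \text{ for every }f\in G.$$

*Proof.* Let $S_0=T\cup\eta(L\setminus T)$, so that $|S_0|\le|L|\le k$. Let $Z=G\setminus\eta(L)$. Form $S$ by adding to $S_0$ a uniformly random subset of $Z$ of size $\min(|Z|,k-|S_0|)$.

An element $\eta(\ell)$ is missing from $S$ only if $\ell\in T$, which has probability at most $\delta$.

Now let $f\in Z$, and put $m=k-|\eta(L)|\ge|Z|$. Let $P$ be the set of elements of $L$ that share their image under $\eta$ with another element. Since $s\le2(s-1)$ for every fiber size $s\ge2$, we have $|P|\le2(|L|-|\eta(L)|)\le2m$. Each fiber of size one contributes just one element to $S_0$, so $|S_0|\le|\eta(L)|+|T\cap P|$. That is, $k-|S_0|\ge m-|T\cap P|$. Given $T$, the element $f$ is therefore missing with probability at most $|T\cap P|/m$. The expectation of this ratio is at most $2\delta$. ∎

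**Lemma 6.** $\displaystyle\mathbb E\Big[\min_{|S|\le k}\Phi(S)\Big]\le\mathrm{OPT}+O(\delta)\operatorname{cost}(L)$, where the implied constant is absolute.

*Proof.* Let $G$ be an optimal solution, and let $\eta(\ell)$ be a facility of $G$ nearest to $\ell$. Let $T$ be the set of $\ell\in L$ for which the pair $\ell,\eta(\ell)$ is torn. By Lemma 3 we may take $S$ from Lemma 5. It suffices to bound $\mathbb E[\Phi(S)]$.

Fix a client $c$ and put $\ell=L(c)$. We apply Lemma 4(b) in two ways.

*Always.* Take $f=\ell$ if $\ell\in T$, and $f=\eta(\ell)$ otherwise. Then $f\in S$, the pair $\ell,f$ is not torn, and

$$\operatorname{dist}(c,f)\le L_c+\operatorname{dist}(\ell,G(c))\le G_c+2L_c.$$

So Lemma 4(b) applies with $t\le G_c+3L_c\le r_J$.

*With probability at least $1-3\delta$.* By Lemmas 3 and 5, with this probability $G(c)\in S$ and the pair $\ell,G(c)$ is not torn. Then Lemma 4(b) applies with $t=G_c+\delta L_c$.

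Together these give

$$\begin{aligned}\mathbb E[\Phi_c(S)]&\le r_0^p+(1+\delta)^p\big[(G_c+\delta L_c)^p+3\delta\,(G_c+3L_c)^p\big]\\&\le r_0^p+G_c^p+O(\delta)\,(G_c^p+L_c^p).\end{aligned}$$

Since $S\subseteq T\cup G$, we also have

$$\mathbb E\sum_{f\in S}\lceil w_f\rceil\le n+\sum_{f\in G}w_f+\delta\sum_{f\in L}w_f.$$

Add these bounds and use $\mathrm{OPT}\le\operatorname{cost}(L)$. The terms $n$ and $\sum_c r_0^p$ are each at most $\delta\,\mathrm{OPT}$ by (N2). ∎

## 5. Solving the hitting problem

**Lemma 7.** In time $2^{O(q)}n\log^3n$ we can find a set $S$ with $|S|\le k$ and $\Phi(S)\le e^\delta\min_{|S'|\le k}\Phi(S')$.

*Proof.* Let $X$ be a cluster at level $i\ge0$, and let $S\subseteq F\cap X$.

- The *signature* of $S$ at $X$ is the set of cells of $X$ that meet $S$.
- The *value* of $S$ at $X$ is $\sum_{f\in S}\lceil w_f\rceil$ plus the weight of the demands at $X$ and its descendants that $S$ misses.

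Every cell of a child $Y$ of $X$ lies inside a cell of $X$. So the signatures of the sets $S\cap Y$ determine the signature of $S$, which in turn determines the demands at $X$ that $S$ misses. The value of $S$ is the weight of these demands plus the values of the sets $S\cap Y$. At the root, the value is $\Phi(S)-\sum_c r_0^p$.

*Algorithm.* We compute a list of sets for each cluster, from the bottom up. A set is stored as its signature, size and value, with back-pointers.

Level $0$ has no demands. There we list, for each achievable signature, the set consisting of a cheapest facility from each of its cells.

At a higher cluster $X$, start with the list $\{\emptyset\}$ and process the children one at a time. For each child, form all unions of a set in the current list with a set in the child's list, adding sizes and values. Then *prune* in two steps, with $\gamma=\delta/(MH)$:

1. Among sets with the same signature and size, keep one of least value.
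2. Among sets with the same signature and the same *class* $\lfloor\log_{1+\gamma}(\text{value})\rfloor$, keep one of least size. The values $0$ and $\infty$ form classes of their own.

After the last child, add to each value the weight of the missed demands at $X$. At the root, return a set of least value among those of size at most $k$.

*Correctness.* Pruning replaces a set by one with the same signature, no larger size, and at most $1+\gamma$ times the value. It happens at most $M$ times per cluster. By induction on the level $i$ of $X$, every $S\subseteq F\cap X$ is matched by a listed set with the same signature, no larger size, and at most $(1+\gamma)^{Mi}$ times the value. At the root this factor is at most $e^\delta$.

*Time.* Nonzero finite values lie between $\delta$ and $(n/\delta)^{O(1)}$. So there are $\Lambda=O(\gamma^{-1}\log(n/\delta))$ classes.

When a child $Y$ is processed, the current list has at most $2^q\Lambda$ sets, and the list of $Y$ has at most $2^q(|Y|+1)$. Pruning with arrays, we process all children of $X$ in time $2^{O(q)}\Lambda|X|$. The sizes $|X|$ sum to $n$ on each level, so the total is $2^{O(q)}\Lambda nH$. This is $2^{O(q)}n\log^3n$, because $H=O(d+\log(n/\delta))$ and $M,1/\delta\le q$.

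Finally, there are $O(n\delta^{-1}\log(n/\delta))$ demands. Each is built and tested against all signatures in time $2^{O(q)}$. ∎

## 6. Proof of Theorem 1

One *round* takes a solution $L$, draws a fresh hierarchy, runs Lemma 7, and assigns the clients as in Lemma 4(a). To find the assignment, store one open facility in each occupied cell and scan the demands. By Lemmas 4(a), 6 and 7, the round takes time $2^{O(q)}n\log^3n$, and its output $L'$ satisfies

$$\mathbb E[\operatorname{cost}(L')]\le\mathrm{OPT}+a\delta\operatorname{cost}(L)\tag{2}$$

for an absolute constant $a\ge1$.

Set $\delta=\varepsilon^2/(4a)$. Start by assigning all clients to any one facility. By (N2) this costs at most $(n/\delta)^{O(1)}$, and $\mathrm{OPT}\ge1$. By (2), the expected cost after $s$ rounds is at most

$$\frac{\mathrm{OPT}}{1-\varepsilon^2/4}+(\varepsilon^2/4)^s\,(n/\delta)^{O(1)}.$$

For a suitable $s=O(\log n)$, this is at most $(1+\varepsilon^2)\mathrm{OPT}$. Apply Markov's inequality to the nonnegative variable $\operatorname{cost}-\mathrm{OPT}$. The cost exceeds $(1+\varepsilon)\mathrm{OPT}$ with probability at most $\varepsilon$. The total time is $2^{O(q)}n\log^4n$, as claimed.

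It remains to justify (N1) and (N2). Here we use our one external result.

**Spanner theorem** ([12] in expected time, [10] deterministically). In time $2^{O(d)}n\log n$ one can compute a graph $\Gamma$ on $V$ with $2^{O(d)}n$ edges, in which any two points $x,y$ are joined by a path of length at most $2\operatorname{dist}(x,y)$. The length of an edge is the distance between its ends.

**Lemma 8.** In time $2^{O(d)}n\log n$ we can either find a solution of cost $0$, or change the distances and opening costs so that (N1) and (N2) hold. For $\alpha\le2$, every $\alpha$-approximate solution of the new instance is $\alpha$-approximate in the original one.

*Proof.* Let $\Gamma_R$ be the subgraph of $\Gamma$ with the edges of length at most $R$. Call $R\ge0$ *feasible* if at most $k$ components of $\Gamma_R$ contain clients, and each of these contains a facility with $w_f\le R^p$. Feasibility is monotone in $R$. The least feasible $R$ is $0$, an edge length, or some $w_f^{1/p}$, so we can find it by binary search.

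An optimal solution shows that $2\,\mathrm{OPT}^{1/p}$ is feasible. Conversely, open one facility with $w_f\le R^p$ in each component of $\Gamma_R$ that contains clients. This gives a solution of cost at most $nR^p+n((n-1)R)^p$. Hence

$$(R/2)^p\le\mathrm{OPT}\le(n^2R)^p .$$

If $R=0$, this solution has cost $0$. Otherwise put $U=2n^2R$, so that $2\,\mathrm{OPT}\le U^p$.

Call the components of $\Gamma_{2U}$ *blocks* and number them $1,2,\dots$. Each block has diameter at most $W=2nU$, and points in different blocks are more than $U$ apart. Keep the distances inside each block. Redefine the distance between points of blocks $i\ne j$ as $|i-j|W$. This is a metric. Also cap all opening costs at $2U^p$.

In either instance, a solution of cost at most $U^p$ serves every client within its block and uses no capped facility. Such a solution has the same cost in both instances. This proves that $\mathrm{OPT}$ is unchanged, and it proves the claim about approximate solutions.

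A set as in (N1) meets at most $8$ blocks, because the blocks are arranged on a line. Its part in one block is covered by $2^{4d}$ balls of radius $D/16$ in the original metric, each containing at most one of its points. This proves (N1).

Finally, multiply distances by $2n/(\delta R)$, and opening costs by the $p$-th power of this factor. This gives (N2). ∎

This completes the proof of Theorem 1.

## 7. Facility Location: proof of Theorem 2

Theorem 1 already solves Facility Location in near-linear time. This section only removes logarithmic factors. Let $p=1$ and $k=n$, assume (N1) and (N2), and let $G$ be an optimal solution. We compute a constant-factor approximation and then run one faster round.

### A constant-factor approximation

We use a version of the greedy algorithm of Mettu and Plaxton [14], and include the proof.

**Lemma 9.** A solution $L$ of cost $O(\mathrm{OPT})$ can be found in time $O(M^2nH)$.

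*Proof. Approximate balls.* For $i=H,\dots,0$, greedily build a maximal set $N_i\subseteq V$ with pairwise distances greater than $2^i$. Also build the lists $N_i(x)=N_i\cap B(x,2^{i+1})$ for all $x\in V$. Each list has at most $M$ points by (N1), and $N_H$ is a single point.

To do this quickly, store each point chosen for $N_i$ with its nearest point of $N_{i+1}$. At most $M$ points are stored with any one point. Every chosen point within $2^{i+1}$ of $x$ is stored with a member of $N_{i+1}(x)$. So the greedy test for $x$ and the list $N_i(x)$ take time $O(M^2)$.

Let $A_i(x)=B(y,2^{i+1})$, where $y$ is a point of $N_i$ nearest to $x$. Then

$$B(x,2^i)\subseteq A_i(x)\subseteq B(x,3\cdot2^i).$$

Using the lists, we count the clients in all these balls. Whenever a facility is opened, we record it in all the balls that contain it.

*Algorithm.* For $f\in F$, let $i(f)$ be the least $i\ge0$ with $2^i|C\cap A_i(f)|\ge w_f$. Put $\rho_f=2^{i(f)}$, which is at most $2\Delta$. Scan the facilities in nondecreasing order of $\rho_f$, and open $f$ unless $A_{i(f)+3}(f)$ already contains an open facility. Then assign each client $c$ to an open facility in the first of $A_0(c),A_1(c),\dots$ that contains one.

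*Analysis.* Put $\beta_c=G_c+24\rho_{G(c)}$. Consider $f\in G$ with $\rho_f>1$. By minimality of $i(f)$, fewer than $2w_f/\rho_f$ clients lie within $\rho_f/2$ of $f$. Every other client that $G$ assigns to $f$ has $\rho_f<2G_c$. Hence $\sum_c\rho_{G(c)}\le n+2\,\mathrm{OPT}$, and so $\sum_c\beta_c=O(\mathrm{OPT})$.

Once $G(c)$ has been scanned, some open facility lies within $\beta_c$ of $c$. Therefore $L_c\le6\beta_c$.

When $f$ is opened, all previously opened facilities are more than $8\rho_f$ away. So the balls $B(f,3\rho_f)$, $f\in L$, are disjoint. Every client $c$ in such a ball has $\rho_f\le\beta_c$. This is clear if $\rho_f\le\rho_{G(c)}$. Otherwise $G(c)$ was scanned before $f$, which gives $8\rho_f<3\rho_f+\beta_c$. Since $w_f\le\rho_f|C\cap B(f,3\rho_f)|$, the total opening cost is at most $\sum_c\beta_c$. ∎

### Fewer demands

Suppose $\ell\in L$ serves a nonempty set $C_\ell$ of clients. Adding $\ell$ to $G$ cannot lower its cost, so $\sum_{c\in C_\ell}G_c\le w_\ell+\sum_{c\in C_\ell}L_c$. Averaging the inequality $\operatorname{dist}(\ell,G)\le L_c+G_c$ over $C_\ell$ gives

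$$\operatorname{dist}(\ell,G)\le s_\ell:=\frac{w_\ell+2\sum_{c\in C_\ell}L_c}{|C_\ell|}.$$

Put $u_c=4L_c+s_{L(c)}$. Then $G_c+3L_c\le u_c\le7\Delta$ and $\sum_cu_c\le6\operatorname{cost}(L)$.

Now give each client its own radii. Start at $r_0=\max(1,\delta u_c)$, keep the ratio $1+\delta$, and stop at the first $r_J\ge u_c$. Apart from the ratio, Sections 3 and 4 used only the following facts about the radii:

$$r_0\ge1,\qquad G_c+3L_c\le r_J\le16\Delta,\qquad\sum_cr_0=O(\delta)\operatorname{cost}(L).$$

All three still hold. There are now only $O(n/\delta^2)$ demands.

### A faster dynamic program

Sizes no longer matter, so in Lemma 7 we keep just one set of least value for each signature. This minimizes $\Phi$ exactly, in time $2^{O(q)}$ per cluster and per demand.

Skip any cluster above level $0$ that has no demand and is equal, as a set, to a descendant $h+1$ levels below. This is tested in constant time by comparing sizes. Such a cluster has one child, and both have the same single cell, so it inherits the child's list.

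Every other cluster is at level $0$, or has a demand, or is at most $h$ levels above a cluster with two or more children. Fewer than $n$ clusters have two or more children. So only $O(n/\delta^2+hn)$ clusters are processed.

Including Lemmas 8 and 9, the hierarchy and the final assignment, the total time is $2^{O(q)}n+2^{O(d)}n\log n$. By (2) and Lemma 9, the expected cost after this one round is $(1+O(\delta))\mathrm{OPT}$. Take $\delta$ to be a small constant times $\varepsilon^2$ and apply Markov's inequality as before. This proves Theorem 2. ∎

## References

1. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45(5), 1998. (The origin of the portal method.)
2. S. Arora, P. Raghavan, S. Rao. Approximation schemes for Euclidean $k$-medians and related problems. STOC 1998.
3. Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.
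4. V. Cohen-Addad. Approximation schemes for capacitated clustering in doubling metrics. SODA 2020. arXiv:1812.07721.
5. V. Cohen-Addad, A. E. Feldmann, D. Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. *J. ACM* 68(6), Article 44, 2021. arXiv:1812.08664.
6. V. Cohen-Addad, Karthik C. S., D. Saulpic, C. Schwiegelshohn. Almost-optimal upper and lower bounds for clustering in low dimensional Euclidean spaces. arXiv:2603.09846, 2026.
7. G. Cornuéjols, G. L. Nemhauser, L. A. Wolsey. A canonical representation of simple plant location problems and its applications. *SIAM J. Algebraic Discrete Methods* 1(3), 1980.
8. A. Driemel, J. Höckendorff, I. Psarros, C. Sohler, D. Yue. Near linear time approximation schemes for clustering of partially doubling metrics. arXiv:2603.24336, 2026.
9. Z. Friggstad, M. Rezapour, M. R. Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. FOCS 2016. arXiv:1603.08976.
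10. L.-A. Gottlieb, L. Roditty. An optimal dynamic spanner for doubling metric spaces. ESA 2008.
11. A. Gupta, K. Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554, 2008.
12. S. Har-Peled, M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. *SIAM J. Comput.* 35(5), 2006.
13. S. G. Kolliopoulos, S. Rao. A nearly linear-time approximation scheme for the Euclidean $k$-median problem. *SIAM J. Comput.* 37(3), 2007.
14. R. R. Mettu, C. G. Plaxton. The online median problem. *SIAM J. Comput.* 32(3), 2003.
15. K. Talwar. Bypassing the embedding: algorithms for low dimensional metrics. STOC 2004.
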